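\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\PP}{\mathfrak P}
\newcommand{\QQ}{\mathfrak Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\E}{\mathcal E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\dist}{dist}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title{Transversal Elements and Integral Closure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 {\em Mathematics Subject Classification}.
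Primary 13B22; Secondary 13A18, 13A30.}

\begin{abstract}
We determine exactly which ideals of an arbitrary Noetherian ring have an
integral closure that specializes modulo a generic element. For general
elements we prove specialization in positive and mixed characteristic under a
sharp bound on the multiplicity, and we show that it can fail for an integrally
closed ideal of a three-dimensional regular local ring. We also characterize
the normal domains over which the integral closures of all modules specialize.
\end{abstract}

\maketitle

Let $I=(a_1,\ldots,a_n)$ be a proper ideal of a Noetherian ring $R$. An element
that is integral over $I$ remains so modulo any $x\in I$, and this paper is
about the converse. The most studied choice of $x$ is the {\it generic element}
$x=\sum z_ia_i$ of $I'=IR'$, where $R'=R[z_1,\ldots,z_n]$ is a polynomial ring.
The question is then whether
\[ \ol{I'/(x)}=\ol{I'}/(x)\,. \]
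Itoh proved this equality for parameter ideals of analytically unramified
Cohen-Macaulay local rings (\cite[Theorem 1]{I2}). Hong and Ulrich proved it for
all ideals of height at least $2$, provided $R$ is locally equidimensional and
universally catenary and $R/\sqrt 0$ is locally analytically unramified
(\cite[2.1]{HU}). Ciuperc\u a treated $\m$--primary ideals of formally
equidimensional local rings of depth at least $2$ (\cite{C}). For recent
applications see \cite{EGHU}.

Our main result is a necessary and sufficient condition, with no assumption on
$R$ or $I$. For a Rees valuation $v$ of $I$, let $\delta(v)$ be the transcendence
degree of its residue field over the residue field of its center in $R$, and set
\[ I^\sharp=\{\,y\in\sqrt I \mid v(y)\geq v(I)
\text{ for all Rees valuations $v$ of $I$ with } \delta(v)>0\,\}\,. \]
In Theorems~\ref{main} and \ref{generic} we show that
\[ \ol{I'/(x)}=\ol{I'}/(x) \quad\text{if and only if}\quad \ol I=I^\sharp\,. \]
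If $R$ is locally equidimensional and universally catenary, the condition says
that $\ol I$ is a radical ideal locally in codimension one
(Corollary~\ref{codim1}). It is vacuous for ideals of height at least $2$, which
recovers the theorems above.

The criterion holds not only for the generic element, but for every element
whose initial forms at the Rees valuations satisfy a reducedness condition; we
call such elements {\it transversal}. This allows us to treat {\it general}
elements, which lie in $R$ itself. Hill and Lynn proved specialization by general
elements for ideals of height at least $2$ in equidimensional excellent local
algebras over a field of characteristic zero (\cite[3.4]{HL}). In
Theorem~\ref{general} and Corollary~\ref{bound} we obtain an extension to all
characteristics. For instance, let $(R,\m)$ be equidimensional and universally
catenary of dimension $d\geq2$, with infinite residue field of characteristic
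$p>0$. If $I$ is $\m$--primary, then $\ol{I/(x)}=\ol I/(x)$ for general $x\in I$
as soon as
\[ e(I)<2p^{\,d-1}\,. \]
This bound is optimal for all $p$ and $d$ (Example~\ref{sharp}).

The obvious failures in characteristic $p$, such as $(u^p,w^p)\subset k[[u,w]]$,
are far from being integrally closed. One may therefore hope that an integrally
closed ideal of height at least $2$ stays integrally closed modulo a general
element, at least in a regular local ring. We prove that this is true in
dimension two (Corollary~\ref{dim2}) and false in dimension three, in every
positive characteristic (Theorem~\ref{dim3}).

The proof of the main theorem consists in taking initial forms in an equation of
integral dependence and comparing degrees in a normal graded domain. The idea
that the normalization of a suitable associated graded ring has no elements of
negative degree is due to Itoh; it underlies the vanishing theorems for local
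cohomology in \cite[Theorem 2]{I1} and \cite[1.2]{HU}. We apply it directly and
to one Rees valuation at a time, which is what removes the hypotheses. Likewise,
Hill and Lynn already pass to general elements by means of a Bertini theorem.
They need a section of the normalized Rees algebra to be normal, whereas we only
need a section of an affine algebra over a field to be reduced.

Hong and Ulrich also proved specialization for torsion-free modules over normal
rings, assuming that locally in depth at most $2$ the module has a free summand
or the ring is regular (\cite[4.4]{HU}). In Theorem~\ref{modules} we show that
specialization holds for all torsion-free modules of rank at least $2$ over a
Noetherian normal domain if and only if $H^1(X,\OO_X)=0$ for every normalized
blowup $X$. For excellent local rings of dimension two this characterizes
rational singularities.

\bigskip

\section{Initial forms at Rees valuations}

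\smallskip

This section contains the degree argument on which our results about ideals
rest. Throughout, $R$ is a Noetherian ring, $I=(a_1,\ldots,a_n)$ is a proper
ideal, $Z$ is a finite and possibly empty set of variables, $R'=R[Z]$, and
$I'=IR'$.

For a minimal prime $\q$ of $R$ and $a_i\notin\q$, let $B_i=B_i(\q)$ be the
integral closure of $(R/\q)[I/a_i]$ in its quotient field. By the Mori-Nagata
Theorem, $B_i$ is a Krull domain, and the extension $(R/\q)[I/a_i]\subset B_i$
has finite fibers and finite residue field extensions (\cite[33.10]{N}). The
{\it Rees valuations} of $I$ are the finitely many normalized valuations given
by the height one primes containing $a_i$ in the various rings $B_i(\q)$. A Rees
valuation $v$ belonging to $\q$ arises from $B_i(\q)$ whenever $v(a_i)=v(I)$. We
regard $v$ as a function on $R$, with value $\infty$ on $\q$, and extend it to
$R'$ by taking the least value of a coefficient. One has
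\[ \ol{I'^{\,r}}=\ol{I^r}R'=\{\,y\in\sqrt{I'}\mid v(y)\geq r\,v(I)
\text{ for all Rees valuations } v\,\} \]
for $r\geq1$ (see \cite[1.1.5 and Chapter 10]{HS}). We write $\p_v$ for the
center of $v$ in $R$, $\kappa(v)$ for the residue field of $v$, and $\delta(v)$
for the transcendence degree of $\kappa(v)$ over $\kappa(\p_v)$. The Rees
valuations of a localization $I_\p$ are those with $\p_v\subset\p$.

The associated graded ring of the valuation ring of $v$ is a polynomial ring
$\kappa(v)[T]$, with $\deg T=1$. Every $g\in R'$ with $v(g)<\infty$ has an
{\it initial form} $g^*\in\kappa(v)[T][Z]$ of degree $v(g)$ in $T$. Set
$\alpha_i=a_i^*$ if $v(a_i)=v(I)$ and $\alpha_i=0$ otherwise. Let $F_v$ be the
field generated over $\kappa(\p_v)$ by the quotients $\alpha_j/\alpha_i$ with
$\alpha_i\neq0$. The extension $F_v\subset\kappa(v)$ is finite. We define
\[ N_v=\text{the integral closure of }
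\kappa(\p_v)[\alpha_1,\ldots,\alpha_n] \text{ in } \kappa(v)(T)\,. \]
This is a graded subring of $\kappa(v)[T]$. It is a normal affine
$\kappa(\p_v)$--algebra of dimension $\delta(v)+1$, in which the ideal
$(\alpha_1,\ldots,\alpha_n)$ has height $\delta(v)+1$.

Suppose that $\delta(v)>0$. We say that $v$ is {\it extremal} for $g\in R'$ if
$v(g)<\infty$ and
\[ \frac{v(g)}{v(I)}\leq\frac{w(g)}{w(I)} \]
for every $w\in\mathcal V(v)$. Here $\mathcal V(v)$ is the set of Rees valuations
$w$ such that either $\p_w\subsetneq\p_v$, or else $\p_w=\p_v$ and $\delta(w)>0$.

\begin{Lemma}\label{initial}
If $\delta(v)>0$ and $v$ is extremal for $g\in R'$, then $g^*\in N_v[Z]$.
\end{Lemma}

\begin{proof}
The valuation $v$ is extremal for each coefficient of $g$ of value $v(g)$, so we
may assume that $g\in R$. We may also assume that $R$ is local with maximal ideal
$\p_v$. Fix $i$ with $\alpha_i\neq0$, let $\PP$ be the height one prime of $B_i$
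corresponding to $v$, and consider the element $h=g^{v(I)}/a_i^{v(g)}$ of the
quotient field of $B_i$. Notice that $v(h)=0$.

A height one prime $\PP'$ at which $h$ has a pole contains $a_i$, hence
corresponds to a Rees valuation $w$, and $w\notin\mathcal V(v)$ by extremality.
Thus $\p_w=\p_v$ and $\delta(w)=0$. The domain $B_i/\PP'$ is therefore algebraic
over the field $R/\p_v$, and $\PP'$ is a maximal ideal. Since it has height one
and differs from $\PP$, it is comaximal with $\PP$. There are finitely many such
$\PP'$, so we find $f\in B_i$ with $f\equiv1$ modulo $\PP$ and $fh\in B_i$.

It follows that the residue $(g^*)^{v(I)}/\alpha_i^{v(g)}$ of $h$ lies in
$B_i/\PP$, which is integral over
$\kappa(\p_v)[\alpha_1/\alpha_i,\ldots,\alpha_n/\alpha_i]$. Hence $g^*$ belongs
to the normal ring $N_v[1/\alpha_i]$. The intersection of these rings is $N_v$,
because $(\alpha_1,\ldots,\alpha_n)$ has height at least $2$.
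\end{proof}

\begin{Proposition}\label{degree}
Let $x\in I'$ satisfy $w(x)=w(I)$ for every Rees valuation $w$. Let $v$ be a Rees
valuation such that $\delta(v)>0$ and $x^*N_v[Z]$ is a radical ideal. Let
$0<r\leq q$ be integers and let $y\in R'$ be such that $y^q$ is integral over
$I'^{\,r}$ modulo $x$. If $v$ is extremal for $y$, then $v(y)/v(I)\geq r/q$.
\end{Proposition}

\begin{proof}
Suppose that $\rho=v(y)/v(I)<r/q$. There is an equation
\[ y^{qm}+\sum_{i=1}^m b_i\,y^{q(m-i)}=xg\,,\qquad b_i\in I'^{\,ri},\ g\in R'\,. \]
For $w\in\mathcal V(v)$ and $1\leq i\leq m$ we have
\[ \frac{w(b_iy^{q(m-i)})}{w(I)}\geq ri+q(m-i)\rho>qm\rho\,. \]
Therefore $w(g)/w(I)\geq qm\rho-1$. For $w=v$ equality holds and
$(y^*)^{qm}=x^*g^*$. In particular $v$ is extremal for $g$, and
Lemma~\ref{initial} shows that $y^*$ and $g^*$ lie in $N_v[Z]$. As $x^*N_v[Z]$ is
radical, $x^*$ divides $y^*$ in $N_v[Z]$. This is impossible because
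$\deg y^*=v(y)<v(I)=\deg x^*$.
\end{proof}

\medskip

\section{Specialization by transversal and generic elements of ideals}

\smallskip

We keep the notation of the previous section. We call $x\in I'$
{\it transversal} if $v(x)=v(I)$ for every Rees valuation $v$ of $I$, and
$x^*N_v[Z]$ is a radical ideal whenever $\delta(v)>0$ and $v(I)>1$. Recall the
ideal $I^\sharp\supset\ol I$ from the introduction.

\begin{Theorem}\label{main}
Let $R$ be a Noetherian ring, $I$ a proper $R$--ideal, and $x\in I'$ a
transversal element. Then $\ol{I'/(x)}=\ol{I'}/(x)$ if and only if
$\ol I=I^\sharp$.
\end{Theorem}

\begin{proof}
Assume that $\ol I=I^\sharp$ and let $y\in R'$ be integral over $I'$ modulo $x$.
Clearly $y\in\sqrt{I'}$. Call a Rees valuation $v$ {\it bad} if $\delta(v)>0$ and
$v(y)<v(I)$. If there is no bad valuation, then $y\in I^\sharp R'=\ol{I'}$, as
desired. Otherwise let $\p$ be minimal among the centers of the bad valuations,
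and among those with center $\p$ choose $v$ so that $v(y)/v(I)$ is smallest.

We claim that $v$ is extremal for $y$. For $w\in\mathcal V(v)$ with center $\p$,
the required inequality holds by the choice of $v$. If $\p_w\subsetneq\p$, then
$\p_w$ does not contain the center of any bad valuation. Hence
$by\in I^\sharp R'=\ol{I'}$ for some $b\in R\setminus\p_w$, and $w(y)\geq w(I)$.
This proves the claim. Since $v(I)>v(y)\geq1$, the ideal $x^*N_v[Z]$ is radical.
Now Proposition~\ref{degree} gives $v(y)\geq v(I)$, a contradiction.

Conversely, suppose there exists $y\in I^\sharp\setminus\ol I$. Localizing at a
minimal prime of $\ol I:y$, we may assume that $(R,\m,k)$ is local and that every
Rees valuation $w$ with $w(y)<w(I)$ has center $\m$. Any such $w$ satisfies
$\delta(w)=0$. Write $R''=R'_{\m R'}$. Since $y\notin\ol IR''$, it is enough to
prove that $y$ is integral over $IR''/(x)$. By the valuative criterion
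(\cite[1.1.5 and Section 6.8]{HS}), we need to show that
$\theta(y)\in\theta(I)W$ for every local homomorphism $\theta:R''\to W$ with
$\theta(x)=0$, where $W$ is a valuation ring. We may take the quotient field of
$W$ to be algebraically closed.

If $\theta(I)=0$, then $\theta(y)=0$ because $y\in\sqrt I$. Otherwise
$\theta(I)W=\theta(a_i)W\neq0$ for some $i$. Choose a minimal prime $\q$ of $R$
with $\theta(\q)=0$. The map $R/\q\to W$ extends to $(R/\q)[I/a_i]$ and then, by
integrality, to $B_i$. Let $\QQ\subset B_i$ be the preimage of the maximal ideal
of $W$. It suffices to show that $y/a_i\in(B_i)_\QQ$.

If this fails, then $\QQ$ contains the height one prime of a Rees valuation $w$
with $w(y)<w(I)$. As $\p_w=\m$ and $\delta(w)=0$, that prime is maximal, hence
equal to $\QQ$. Thus $\kappa(w)$ embeds into the residue field of $W$. In the
latter field the elements of $Z$ are algebraically independent over $k$, hence
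over its algebraic extension $\kappa(w)$. Since $w(x)=w(I)$, the image of $x/a_i$
in $\kappa(w)[Z]$ is not zero. So $x/a_i$ maps to a unit of $W$, which
contradicts $\theta(x)=0$.
\end{proof}

\begin{Theorem}\label{generic}
Let $R$ be a Noetherian ring and $I=(a_1,\ldots,a_n)$ a proper $R$--ideal. Let
$R'=R[z_1,\ldots,z_n]$, $I'=IR'$, and $x=\sum_{i=1}^nz_ia_i$. Then $x$ is
transversal. Hence $\ol{I'/(x)}=\ol{I'}/(x)$ if and only if $\ol I=I^\sharp$.
\end{Theorem}

\begin{proof}
For every Rees valuation $v$ we have $v(x)=v(I)$ and $x^*=\sum z_i\alpha_i$. Let
$\delta(v)>0$. We argue as in \cite{Ho}. The associated primes of the principal
ideal $(x^*)$ in the normal domain $N_v[Z]$ have height one, so each of them
avoids some $\alpha_i$. After inverting $\alpha_i$, the ring $N_v[Z]/(x^*)$
becomes a polynomial ring over the domain $N_v[1/\alpha_i]$. Thus $(x^*)$ is
radical.
\end{proof}

For most rings the criterion can be stated without valuations.

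\begin{Corollary}\label{codim1}
Let $R$ be a Noetherian, locally equidimensional, universally catenary ring, $I$
a proper $R$--ideal, and $x\in I'$ a transversal element, for instance a generic
one.
\begin{enumerate}
\item[{\rm (a)}] Every Rees valuation of $I$ satisfies
$\delta(v)=\height\p_v-1$.
\item[{\rm (b)}] One has $\ol{I'/(x)}=\ol{I'}/(x)$ if and only if $\ol I_\p$ is a
radical ideal for every prime $\p$ of height one.
\item[{\rm (c)}] Assume that $\height I\geq2$ and let $0<r\leq q$ be integers. If
$y\in R'$ and $y^q$ is integral over $I'^{\,r}$ modulo $x$, then
$y^q\in\ol{I'^{\,r}}$.
\end{enumerate}
\end{Corollary}

\begin{proof}
(a) Let $\PP\subset B_i(\q)$ correspond to $v$. By the finiteness of fibers there
is a finite extension $B\subset B_i$ of $(R/\q)[I/a_i]$ such that $\PP$ is the
only prime lying over $\PP\cap B$. Then $\PP\cap B$ has height one, and the
dimension formula gives $\delta(v)=\height(\p_v/\q)-1=\height\p_v-1$.

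(b) If $\height\p=1$, then $(I^\sharp)_\p=\sqrt{I_\p}$ by part (a). So the
condition is necessary for $\ol I=I^\sharp$. Conversely, if it holds, then by (a)
every $y\in\sqrt I$ satisfies $v(y)\geq v(I)$ whenever $\delta(v)=0$. Hence
$\ol I=I^\sharp$. Now use Theorem~\ref{main}.

(c) Choose a Rees valuation $v$ for which $v(y)/v(I)$ is smallest, and suppose
that this number is less than $r/q$. Then $v(I)>v(y)\geq1$, and $\delta(v)>0$ by
(a). This contradicts Proposition~\ref{degree}.
\end{proof}

Part (c) says that the rational powers of $I$ with exponent at most $1$
specialize. No larger exponent can be allowed.

\begin{Example}
Let $R=k[[s_1,s_2,t_1,t_2]]/(s_1,s_2)\cap(t_1,t_2)$ and $I=\m$. The Rees
valuations are the order functions of the two planes. Let $x$ be a generic
element, in $R'_{\m R'}$, or a general element, in $R$. Write $x=x_1+x_2$ with
$x_1\in(s_1,s_2)$ and $x_2\in(t_1,t_2)$. As $x_1^2=x_1x$, the element $x_1$ is
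nilpotent modulo $x$, so it lies in every rational power of the image of $I$. On
the other hand, any lift $x_1-gx=(1-g)x_1-gx_2$ has order $1$ on one of the
planes, since $g$ or $1-g$ is a unit. Thus specialization fails for every
exponent greater than $1$. In particular, the normality assumption in the result
on large powers \cite[3.7]{HL} cannot simply be omitted, a possibility raised
there.
\end{Example}

\medskip

\section{Specialization by general elements of ideals}

\smallskip

Here $(R,\m)$ is a Noetherian local ring with infinite residue field $k$, and $Z$
is empty. A property holds for a {\it general} element of $I$ if there is a
nonzero polynomial $G\in k[z_1,\ldots,z_n]$ such that it holds for
$x=\sum\lambda_ia_i$ whenever the image of $\lambda\in R^n$ in $k^n$ is not a
zero of $G$.

We call a Rees valuation $v$ {\it inseparable} if $\delta(v)>0$ and every
$\kappa(\p_v)$--derivation of $\kappa(v)$ vanishes on $F_v$. In this case
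$\Omega_{\kappa(v)/F_v}=\Omega_{\kappa(v)/\kappa(\p_v)}$ has dimension at least
$\delta(v)$. As $F_v\subset\kappa(v)$ is finite, it follows that $\kappa(\p_v)$
has characteristic $p>0$ and that
\begin{equation}\label{insep}
[\kappa(v):F_v]\geq p^{\,\delta(v)}\,.
\end{equation}

\begin{Theorem}\label{general}
Let $R$ be a Noetherian local ring with infinite residue field and $I$ a proper
$R$--ideal having no inseparable Rees valuation $v$ with $v(I)>1$. Then a general
element $x$ of $I$ is transversal. Hence $\ol{I/(x)}=\ol I/(x)$ for general $x$
if and only if $\ol I=I^\sharp$.
\end{Theorem}

\begin{proof}
It suffices to treat one Rees valuation $v$. Write $\kappa=\kappa(\p_v)$ and
$N=N_v$. We first observe that for $0\neq H\in\kappa[z_1,\ldots,z_n]$, the image
in $\kappa^n$ of a general $\lambda\in R^n$ is not a zero of $H$. Indeed, let $W$
be a valuation ring of $\kappa$ dominating $R/\p_v$, with residue field $k'$.
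After scaling, $H$ has coefficients in $W$ and a nonzero image in
$k'[z_1,\ldots,z_n]$. Applying a suitable $k$--linear map $k'\to k$ to the
coefficients of this image, we obtain the required polynomial $G$.

Thus we may work with general $\lambda\in\kappa^n$. Then
$\sum\lambda_i\alpha_i\neq0$, so $v(x)=v(I)$ and $x^*=\sum\lambda_i\alpha_i$. Now
assume that $\delta(v)>0$ and $v(I)>1$. We use the classical argument for
Bertini's theorem to prove that $x^*N$ is radical. We may assume that
$\alpha_1\neq0$ and, writing $\xi_i=\alpha_i/\alpha_1$, that there is a
$\kappa$--derivation $D$ of $\kappa(v)$ with $D\xi_2=1$. Extend $D$ to
$\kappa(v)(T)$ by $DT=0$, and choose $0\neq b\in\alpha_1N$ with
$D(N_b)\subset N_b$. Since $\xi_1=1$, we have
\[ S=N_b[z_1,\ldots,z_n]\Big/\Big(\sum z_i\xi_i,\ \sum z_iD\xi_i\Big)
\cong N_b[z_3,\ldots,z_n]\,. \]
This is an affine domain of dimension $\dim N+n-2$. Therefore the fiber of
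$\Spec S\to\mathbb A^n_\kappa$ over a general $\lambda$ has dimension at most
$\dim N-2$.

Let $\PP$ be a height one prime of $N$ with $x^*\in\PP^2N_\PP$. If $b\notin\PP$,
then $x^*/\alpha_1$ and $D(x^*/\alpha_1)$ both lie in $\PP N_b$, contradicting the
bound on the fiber. On the other hand, only finitely many height one primes
contain $b$, and none of them contains all the $\alpha_i$. So they do not contain
$x^*$ for general $\lambda$. Thus no such $\PP$ exists, and $x^*N$ is radical
because $N$ is normal.
\end{proof}

The hypothesis can be checked numerically. Let $\p\supset I$ be a prime and let
$\mathcal G$ be the associated graded ring of $I_\p$. The {\it $j$-multiplicity}
of $I_\p$ is
\[ j(I_\p)=\sum_\QQ\ell(\mathcal G_\QQ)\,e(\mathcal G/\QQ)\,, \]
where $\QQ$ runs over the primes containing $\p\mathcal G$ with
$\dim\mathcal G/\QQ=\height\p$ (\cite{AM}). It vanishes unless $I_\p$ has maximal
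analytic spread, and it equals $e(I_\p)$ if $\p$ is minimal over $I$.

\begin{Corollary}\label{bound}
Let $R$ be a Noetherian, equidimensional, universally catenary local ring with
infinite residue field and $I$ a proper $R$--ideal of height at least $2$. Assume
that
\[ j(I_\p)<2p^{\,\height\p-1} \]
for every prime $\p\supset I$ whose residue field has characteristic $p>0$. Then
$\ol{I/(x)}=\ol I/(x)$ for a general element $x$ of $I$.
\end{Corollary}

\begin{proof}
By Corollary~\ref{codim1}(a) we have $\ol I=I^\sharp$. Suppose that $v$ is an
inseparable Rees valuation with $v(I)\geq2$. Let $V$ be its valuation ring, write
$\p=\p_v$, and say $\alpha_1\neq0$. The kernel $\QQ$ of the natural surjection
$\mathcal G\to\kappa(\p)[\alpha_1,\ldots,\alpha_n]$ contains $\p\mathcal G$, and
$\dim\mathcal G/\QQ=\delta(v)+1=\height\p$. Let $S$ be the localization of
$R_\p[I/a_1]$ at the center of $v$. Its residue field is $F_v$, and
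$\ell(S/a_1S)=\ell(\mathcal G_\QQ)$ is finite. The image of $S$ in $V$ is a
one-dimensional local domain with the same quotient field as $V$. Hence the
Krull-Akizuki inequality and \eqref{insep} give
\[ j(I_\p)\geq\ell(S/a_1S)\geq\ell_S(V/a_1V)=v(I)\,[\kappa(v):F_v]
\geq2p^{\,\height\p-1}\,. \]
This contradicts our assumption, so Theorem~\ref{general} applies.
\end{proof}

In equal characteristic zero the assumption is empty, and we recover
\cite[3.4]{HL}. In positive characteristic the bound cannot be raised.

\begin{Example}\label{sharp}
Let $k$ be algebraically closed of characteristic $p$ and let $d\geq2$. The
monomials $s^\nu t^j$ with $2|\nu|\leq pj$ span a normal subring $A$ of
$k[s_1,\ldots,s_{d-1},t]$, which we grade by the degree in $t$. Let $R$ be its
localization at the maximal homogeneous ideal and let
$I=(t^2,s_1^pt^2,\ldots,s_{d-1}^pt^2)$. The ring $A$ contains $t$ and all $s_it$,
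so it is finite of rank $2p^{d-1}$ over the subalgebra generated by the $d$
generators of $I$. Thus $e(I)=2p^{d-1}$. A nonzero $k$--linear combination of the
generators has the form $x=f^pt^2$, where $f\in k[s_1,\ldots,s_{d-1}]$ has degree
at most one. The element $ft\in A$ is not in $\ol I$ by degree reasons, whereas
$(ft)^p=xt^{p-2}\in(x)$. Hence $\ol{I/(x)}\neq\ol I/(x)$.
\end{Example}

\begin{Corollary}\label{dim2}
Let $(R,\m)$ be a $2$-dimensional regular local ring with infinite residue field
and $I$ an integrally closed $\m$--primary ideal. Then $I/(x)$ is integrally
closed for a general element $x$ of $I$.
\end{Corollary}

\begin{proof}
Let $v$ be a Rees valuation of $I$. By Zariski's theory there is a factorization
$I=JJ'$, with $J$ simple, such that $v$ is the order valuation of a
$2$-dimensional regular local ring $(S,\mathfrak n)$ birationally dominating $R$
and $JS=f\mathfrak n$ for some $f\in S$ (\cite[Appendix 5]{ZS},
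\cite[Chapter 14]{HS}). Choose $b_1,b_2\in J$ so that $b_1/f,b_2/f$ generate
$\mathfrak n$, and choose $b\in J'$ with $v(b)=v(J')$. The residue $\xi$ of
$b_2b/b_1b$ lies in $F_v$, and $\kappa(v)=(S/\mathfrak n)(\xi)$ is a rational
function field. The derivation $d/d\xi$ shows that $v$ is not inseparable. As
$\delta(v)=1$, the assertion follows from Theorem~\ref{general}.
\end{proof}

\medskip

\section{Ideals in three dimensional regular local rings}

\smallskip

The purpose of this section is to show that Corollary~\ref{dim2} does not extend
to dimension three.

\begin{Theorem}\label{dim3}
Let $k$ be a perfect field of characteristic $p>0$ and let $(R,\m)$ be the power
series ring in three variables over $k$. There exist an integrally closed
$\m$--primary ideal $I$ and an ideal $I_0$ with $\m I\subset I_0\subsetneq I$
such that $I/(x)$ is not integrally closed for any $x\in I\setminus I_0$. In
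particular, if $k$ is infinite, then $I/(x)$ is not integrally closed for general
$x$.
\end{Theorem}

We will embed $R$ into a larger power series ring in which $I$ becomes a monomial
ideal up to integral closure. The initial forms of the elements of $R$ have
exponents in a semigroup with many gaps. These gaps will force a general element
of $I$ to be very close to a $p^{\rm th}$ power divided by a monomial.

Set $\gamma=(p^2-1)^2+p$ and $\beta=\gamma+p^2$. In $P=k[[s,\psi,t]]$ consider
\[ u=s^{p^2},\qquad w=s^{p^2+p}+s^{p^3-p^2+p+1}+\psi\,. \]
As $u,w,t$ form a system of parameters, $R=k[[u,w,t]]$ is a power series ring
over which $P$ is finite and free. The ring $R$ contains
\begin{align*}
g&=u^{p+1}+u^{p^2-p}w-w^p=s^\beta+s^{p^4-p^3}\psi-\psi^p\,,\\
\phi&=w^{p^2}-u^{p^2+p}-u^{p^3-p^2+p+1}=\psi^{p^2}\,,
\end{align*}
which play the role of MacLane's key polynomials (\cite{M}). For
$m=(h,e)\in\N\times p^{-2}\N$ we write $[m]=s^h\psi^{p^2e}$, and we equip
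$\mathbb R^2$ with the norm $|m|=|h|+p^2(\beta+1)|e|$. Each of $u,w,g,\phi$ has a
unique term whose exponent has least norm. These {\it leading exponents} are
$(p^2,0)$, $(p^2+p,0)$, $(\beta,0)$, $(0,1)$, respectively.

By Nakayama's Lemma, every element of $R$ is a possibly infinite $k$--linear
combination of the products
\begin{equation}\label{standard}
u^iw^jg^l\phi^et^n\,,\qquad 0\leq j,l<p\,.
\end{equation}
The leading monomials $[m]t^n$ of these products are pairwise distinct, because
$\beta\equiv1$ modulo $p$. They satisfy $m\in\Sigma\times\N$, where
\[ \Sigma=\{\,ip^2+j(p^2+p)+l\beta\mid i\geq0,\ 0\leq j,l<p\,\}\,. \]
Finally, set
\[ f_0=(0,0),\qquad f_1=(p,p),\qquad f_2=(\gamma,0),\qquad c=(p^2,1)\,. \]
Let $\Lambda=\Z f_1+\Z f_2$ and let $\Delta$ be the triangle with vertices
$pf_0,pf_1,pf_2$.

\begin{Lemma}\label{lattice}
With this notation the following hold.
\begin{enumerate}
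\item[{\rm (a)}] The group $\Z^2/\Lambda$ has order $K=p\gamma$ and is generated
by $c$.
\item[{\rm (b)}] The point $pc$ lies in the interior of $(p-1)\Delta$.
\item[{\rm (c)}] If $m\in\Delta\cap(\Sigma\times\N)$ and $m+jc\in\Lambda$ for an
integer $0\leq j<p$, then $j=0$ and $m$ is a vertex of $\Delta$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Up to sign, the determinants of $(f_1,f_2)$, $(f_1,c)$, $(f_2,c)$ are
$p\gamma$, $p(p^2-1)$, $\gamma$. The last two are relatively prime.

(b) We have $c=c_1f_1+c_2f_2$ with $c_1=1/p$ and $c_2=(p^2-1)/\gamma$. Since
$\gamma>(p^2-1)(p^2-p)$, we obtain $c_1+c_2<1/(p-1)\leq p-1$.

(c) Write $m=(h,e)=i_1f_1+i_2f_2-jc$ with integers $i_1,i_2$. The condition
$m\in\Delta$ gives
\[ i_1\geq jc_1,\qquad i_2\geq jc_2,\qquad i_1+i_2\leq p+j(c_1+c_2)<p+1\,. \]
If $i_2=p$, then $i_1=0$, $j=0$, and $m=pf_2$. If $i_2=0$, then $j=0$ and
$h=i_1p\leq p^2$. As $h\in\Sigma$, this forces $i_1\in\{0,p\}$, and $m$ is a
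vertex. Suppose that $0<i_2<p$. Then $i_1<p$ and
\[ h=i_2\beta+i_1p-(i_2+j)p^2<i_2\beta\,. \]
But $h\equiv i_2$ modulo $p$, and every element of $\Sigma$ in this residue class
is at least $i_2\beta$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dim3}]
We begin by constructing $I$. The elements
\[ b_0=1,\quad b_1=u\phi^{p^2},\quad b_2=u^{p^3-2p}w
\qquad\text{and}\qquad
b_0'=u\phi,\quad b_1'=w\phi^{p+1},\quad b_2'=g\phi \]
have leading terms $[pf_i]$ and $[c+f_i]$, respectively. Choose an integer $M$ so
that the triangle $\Omega$ with vertices $(0,0)$, $(p^2M,0)$, $(0,M)$ contains
$pc$ and all exponents occurring in these six polynomials. Choose an integer $D$
with $|m|\leq D-1$ on $\Omega$. By Lemma~\ref{lattice}(a) there is a linear form
$\omega_0$ with integer coefficients that induces an isomorphism
$\Z^2/\Lambda\cong\Z/K\Z$ sending $c$ to $-1$.

Let $L$ be an integer that is sufficiently large with respect to all these data,
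and set $d=DKL$. Let $v$ be the monomial valuation of $P$ given by
\[ v([m]t^n)=\omega_0(m)+KL|m|+Kn\,. \]
As $L$ is large, we have $v([m])\geq L|m|$ for all $m$, and $v([m])\leq d-p$ for
$m\in\Omega$. Moreover, the initial forms of $u,w,g,\phi$ with respect to $v$ are
their leading terms. By the bound on $\Omega$ and the choice of $\omega_0$, there
are monomials
\[ A_i=[pf_i]\,t^{n_i},\qquad Y_i=[c+f_i]\,t^{n_i'},\qquad C=[pc]\,t^{n''} \]
in $P$ with $v(A_i)=d$, $v(Y_i)=d-1$, and $v(C)=(p-1)d-p$. Comparing values and
the exponents of $s$ and $\psi$, we see that
\begin{equation}\label{power}
Y_i^p=CA_i\qquad\text{for } i=0,1,2\,.
\end{equation}
Set $a_i=b_it^{n_i}$ and $y_i=b_i't^{n_i'}$; these are elements of $R$. Let $B$
be the $\m$--primary $R$--ideal generated by the monomials in $u,\phi,t$ of value
at least $d+L$, and define
\[ I=\ol{(a_0,a_1,a_2)+B}\,,\qquad I_0=\{\,x\in I\mid v(x)>d\,\}\,. \]
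Then $v(I)=d$ and $\m I\subset I_0\subsetneq I$.

Next we describe $\ol{IP}$. For each vertex $m$ of $\Omega$, the ideal $B$
contains a monomial $[m]t^n$ of value less than $d+L+K$. By convexity, $\ol{BP}$
contains every monomial $[m]t^n$ with $m\in\Omega$ and value at least $d+L+K$.
This applies to all monomials of $a_i-A_i$ and $y_i-Y_i$: their exponents exceed
the leading ones in norm by at least $1$, so their values are at least $d+KL$
minus a constant independent of $L$. Thus
\begin{equation}\label{tails}
a_i-A_i \text{ and } y_i-Y_i \text{ lie in } \ol{BP}
\text{ and have value at least } d+L\,.
\end{equation}
It follows that $\ol{IP}$ is the integral closure of the monomial ideal
$(A_0,A_1,A_2)+BP$. We represent a monomial $[m]t^n$ by the point
$(m,v([m]t^n))\in\mathbb R^3$, which amounts to a linear change of coordinates,
and we write $\mathcal N$ for the Newton polyhedron of $\ol{IP}$. It contains
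$\Delta\times\{d\}$. We claim that
\begin{equation}\label{estimate}
\dist(m,\Delta)\leq\frac{(DK+1)\,j}{L}
\qquad\text{for all } (m,d+j)\in\mathcal N\,.
\end{equation}
This inequality defines a convex set. It is preserved under multiplication by
monomials since $v([m])\geq L|m|$, and it holds for the $A_i$. For a monomial
generator of $B$ we have $j\geq L$, hence $L|m|\leq d+j\leq(DK+1)j$. As
$0\in\Delta$, the claim follows.

Now we show that every $x\in I$ can be written as
\begin{equation}\label{form}
x=\sum_{i=0}^2\lambda_iA_i+x'\,,\qquad
\lambda_i\in k,\quad x'\in\ol{IP},\quad v(x')\geq d+p\,.
\end{equation}
Suppose that $v(x)=d+j$ with $j<p$, and let $[m]t^n$ be a monomial in the initial
form of $x$. Expanding $x$ in the products \eqref{standard}, we see that
$m\in\Sigma\times\N$. In particular $j$ is an integer and
$j\equiv\omega_0(m)$ modulo $K$, which means that $m+jc\in\Lambda$. The monomial
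lies in $\ol{IP}$, so $\dist(m,\Delta)\leq(DK+1)p/L$ by \eqref{estimate}. As
$m\in\Z^2$ and $L$ is large, we conclude that $m\in\Delta$. By
Lemma~\ref{lattice}(c), $j=0$ and the monomial is one of the $A_i$. Hence
$x-\sum\lambda_ia_i\in I$ has value greater than $d$ for suitable
$\lambda_i\in k$. By the same argument its value is at least $d+p$. Together with
\eqref{tails} this proves \eqref{form}.

We claim that $Cx'\in\ol{I^pP}$. Let $(m,d+j)\in\mathcal N$ be a monomial of
$x'$. Then $j\geq p$, so $\theta=p/j\leq1$. By \eqref{estimate} there is
$m'\in\Delta$ with $|\theta(m-m')|\leq(DK+1)p/L$. As $L$ is large,
Lemma~\ref{lattice}(b) gives $pc+\theta(m-m')\in(p-1)\Delta$, and therefore
$pc+\theta m\in(p-1+\theta)\Delta$. The product of our monomial with $C$ is
represented by
\[ (pc+m,\ pd+j-p)=\big(pc+\theta m,\ (p-1+\theta)d\big)+(1-\theta)(m,d+j)\,. \]
This point lies in $(p-1+\theta)\mathcal N+(1-\theta)\mathcal N=p\,\mathcal N$,
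which proves the claim.

To finish, let $x\in I\setminus I_0$. Then the $\lambda_i$ in \eqref{form} are
not all zero. Set $Y=\sum\lambda_i^{1/p}Y_i$ and $y=\sum\lambda_i^{1/p}y_i\in R$.
By \eqref{power},
\[ Y^p=Cx-Cx'\in xP+\ol{I^pP}\,. \]
So $Y$ is integral over $IP$ modulo $x$, and by \eqref{tails} so is $y$. Since
$R/xR\subset P/xP$ is an integral extension, $y$ is integral over $I$ modulo $xR$
(\cite[1.6.1]{HS}). However, $v(y)=d-1$, and hence $y\notin I$.
\end{proof}

\medskip

\section{Specialization by generic elements of modules}

\smallskip

For modules the obstruction to specialization is of a different nature. We
compute it by passing to a blowup, as in Lipman's treatment of complete ideals
(\cite{L1}).

The integral closure of a finitely generated torsion-free module $M$ over a
normal domain $S$ is $\ol M=\bigcap MV$, where $V$ runs over the valuation rings
between $S$ and its quotient field. If $S$ is Noetherian, this is the integral
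closure of $M$ in any finite free module containing it (\cite{R}). Let $R$ be a
Noetherian normal domain. By a {\it normalized blowup} we mean a scheme
$X=\Proj\ol{R[Jt]}$, where $J$ is a nonzero $R$--ideal; it need not be
Noetherian. Let $E=\sum_{i=1}^nRa_i$ be torsion-free of rank $e\geq2$ and write
\[ R'=R[z_1,\ldots,z_n],\qquad E'=R'\otimes_RE,\qquad x=\sum_{i=1}^nz_ia_i\,. \]
There is a normalized blowup on which $E\OO_X$ is locally free: by Cramer's rule
one may take for $J$ the ideal of maximal minors of $(a_1,\ldots,a_n)$ with
respect to an embedding $E\subset R^e$.

\begin{Proposition}\label{sequence}
Let $X$ be a normalized blowup on which $\E=E\OO_X$ is locally free. Then
$E'/R'x$ is torsion-free and there is an exact sequence
\[ 0\to\ol{E'}/R'x\longrightarrow\ol{E'/R'x}\longrightarrow
R'\otimes_RH^1(X,\OO_X)\stackrel{x}{\longrightarrow}R'\otimes_RH^1(X,\E)\,. \]
\end{Proposition}

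\begin{proof}
Write $X'=X\times_R\Spec R'$ and $\E'=E'\OO_{X'}$. Every valuation ring between
$R'$ and its quotient field has a center on $X'$. Hence
$\ol M=H^0(X',M\OO_{X'})$ for any finitely generated torsion-free $R'$--module
$M$ such that $M\OO_{X'}$ is integrally closed on the members of an affine
cover. In particular $H^0(X',\OO_{X'})=R'$ and $H^0(X',\E')=\ol{E'}$. Consider
the exact sequence
\[ 0\to\OO_{X'}\stackrel{x}{\longrightarrow}\E'\longrightarrow\mathcal Q\to0\,. \]

Cover $X$ by affine open sets $\Spec S$ on which $e$ of the $a_i$ form a basis of
$\E$, and write $S'=S[z_1,\ldots,z_n]$. After renumbering and a linear change of
variables, $\mathcal Q$ is given on $\Spec S'$ by
$Q=S'^{\,e}/S'(z_1,\ldots,z_e)$. The Koszul complex of $z_1,\ldots,z_e$ embeds
$Q$ into the free module $\bigwedge^2S'^{\,e}$. For $e=2$ the image is the prime
ideal $(z_1,z_2)$, and for $e\geq3$ the cokernel is torsion-free. In both cases
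$Q$ is torsion-free and integrally closed, because $S'$ is normal.

Now $E'/R'x$ embeds into $H^0(X',\mathcal Q)$ and generates $\mathcal Q$. Thus it
is torsion-free with integral closure $H^0(X',\mathcal Q)$. The assertion follows
from the long exact sequence of cohomology and flat base change.
\end{proof}

\begin{Theorem}\label{modules}
For a Noetherian normal domain $R$ the following are equivalent.
\begin{enumerate}
\item[{\rm (a)}] $\ol{E'/R'x}=\ol{E'}/R'x$ for every finitely generated
torsion-free $R$--module $E$ of rank at least $2$.
\item[{\rm (b)}] This equality holds for $E=I\oplus I$, for every nonzero ideal
$I$.
\item[{\rm (c)}] $H^1(X,\OO_X)=0$ for every normalized blowup $X$.
\end{enumerate}
If $R$ is an excellent local ring of dimension $2$, these conditions hold if and
only if $R$ has a rational singularity.
\end{Theorem}

\begin{proof}
Proposition~\ref{sequence} shows that (c) implies (a), and (a) clearly implies
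(b). Assume (b), and let $X=\Proj\ol{R[Jt]}$ and $\eta\in H^1(X,\OO_X)$. The
module
\[ \bigoplus_{r\in\Z}H^1(X,J^r\OO_X)=H^2_{(Jt)}\big(\ol{R[Jt]}\big) \]
is $(Jt)$--torsion. Hence for $r\gg0$ one has $b\eta=0$ in $H^1(X,J^r\OO_X)$ for
every $b\in J^r$. Taking $E=J^r\oplus J^r$ we obtain $x\eta=0$, so $\eta=0$ by
(b) and Proposition~\ref{sequence}.

Finally, let $R$ be excellent and local of dimension $2$. If $R$ has a rational
singularity, then (c) holds by \cite[1.2]{L1}. Conversely, some normalized blowup
is a desingularization (\cite{L2}), so (c) implies that the singularity is
rational.
\end{proof}

\end{document}
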